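\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}

\title{Unlikely Newton polygons of curves via linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a prime $p>2$. Kramer-Miller constructed curves of every large genus in
characteristic $p$ whose Newton polygons are far from ordinary. For instance,
the slopes $\{0,1\}^{g-k(p-1)}\sqcup\{\frac12\}^{2k(p-1)}$ occur in genus $g$
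whenever $g\geq (p+3k)(p-1)$. His proof rests on a Newton-over-Hodge bound for
$\Z/p\Z$-covers, obtained from the Monsky trace formula, and on a formal
patching theorem of Booher and Pries. We give a short elementary proof of his
theorem in its general form, including both of these inputs. We write each
coefficient of the $L$-function of a cover as a sum over linear systems and
estimate it with Riemann--Roch and the binomial theorem. The leading term is a
product of Gauss sums times the number of divisor classes off the theta divisor.
\end{abstract}

\section{Introduction}

Throughout, $p$ denotes an odd prime, and curves are smooth, proper and
geometrically irreducible over $\overline{\F}_p$ or a finite subfield. Much of
the work on which Newton polygons come from curves has been guided by the
following conjecture.

\begin{conjecture}[Oort {\cite[Conjecture 8.5.7]{Oort-problems}}]\label{conj}
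If two Newton polygons both come from curves, then so does the polygon obtained
by taking the disjoint union of their slopes.
\end{conjecture}

\noindent Kramer-Miller \cite{KM-unlikely} verified many cases of
Conjecture~\ref{conj} with $\Z/p\Z$-covers of ordinary curves. Choosing the
covers is easy, and the difficulty lies in controlling their Newton polygons.
The purpose of this note is to do that by elementary means. The theorems below
are known; our contribution is the proof in \S\ref{sec:covers}.

\subsection{Earlier work}

The argument of \cite{KM-unlikely} has two inputs. The first is a lower bound
for the Newton polygon of a $\Z/p\Z$-cover of an arbitrary curve
\cite{KM-padic}, which followed work of Robba \cite{Robba} and Zhu \cite{Zhu}
on covers of $\mathbb{P}^1$. Its proof lifts Frobenius along a tame Belyi map,
applies the Monsky trace formula to an overconvergent $F$-isocrystal, and
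estimates a Fredholm determinant. The second is the theorem of Booher and Pries
\cite{BP} that some cover attains the bound, provided that the base is ordinary
and the Swan conductors divide $p-1$. It uses the generic polygons of Blache and
F\'erard \cite{BF}, formal patching, and Grothendieck's specialization theorem.
Kramer-Miller and Upton \cite{KMU} later showed that every such cover attains
the bound, by adding a perturbation theory for $p$-adic operators to the method
of \cite{KM-padic}. For other approaches to Conjecture~\ref{conj}, see
\cite{LMPT} and \cite{Pries}.

\subsection{Covers with many branch points}

The main result of \cite{KM-unlikely} produces slopes
$\frac1d,\dots,\frac{d-1}{d}$ with large multiplicity. We prove it in full as
Theorem~\ref{thm:main}. The case $d=2$ reads as follows.

\begin{theorem}[Kramer-Miller]\label{thm:two}
Let $g,k\geq0$ be integers with $\frac{2g}{3}-\frac{2p(p-1)}{3}\geq 2k(p-1)$.
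Then $\{0,1\}^{g-k(p-1)}\sqcup\{\frac12\}^{2k(p-1)}$ is the Newton polygon of
a curve of genus $g$.
\end{theorem}

\subsection{Covers with a large Swan conductor}

The other existence theorem of \cite{KM-unlikely} gives a curve of each genus
$g$, with Newton polygon asymptotically on or above the parabola
$y=\frac{x^2}{4g}$. We recover it as Theorem~\ref{thm:parabola}.

\subsection{Method of proof}

The $n$-th coefficient of the $L$-function of a cover of $X$ is a character sum
over effective divisors of degree $n$. On one linear system, the residue theorem
expresses the summand through a polynomial in the Taylor coefficients of a
section at the branch points. Give weight $j/d$ to the $j$-th Taylor coefficient
at a point of conductor $d$. The polynomial then has weighted degree one, and
this forces the valuation of the sum to be at least the total weight of a
suitable coordinate system. Riemann--Roch bounds the number of coordinates from
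below, and the result is exactly the bound of \cite{KM-padic}. At a vertex of
this bound, the linear systems of least weight all have the same leading term.
Their number is prime to $p$ when $X$ is ordinary, which gives equality.

Several ingredients have precedents. Summing over effective divisors goes back
to Davenport and Hasse. The closest use of it that we know is by Blache
\cite{Blache}, who combines it with Ax's method to find generic Newton polygons
of tame abelian covers of $\mathbb{P}^1$. The first half of
Lemma~\ref{lem:weights} is a case of the estimate of Adolphson and Sperber
\cite{AS}. We prove it directly, using restriction of scalars as in Moreno and
Moreno \cite{MM} and binomial expansions in the spirit of Wilson \cite{Wilson}.
Lemma~\ref{lem:residue} is a form of Schmid's residue formula (see
\cite[Chapter XIV]{Serre}). The congruence in Lemma~\ref{lem:theta} appears in
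work of Ballet, Ritzenthaler and Rolland \cite[\S4.1]{BRR}. That equality at a
vertex is decided by one local factor for each branch point was discovered in
\cite{KMU}.

\section{Newton polygons and unlikely intersections}

\subsection{Conventions}

We identify a finite multiset $P$ of slopes with the convex polygon whose height
$P(n)$ at an integer $n$ is the sum of the $n$ smallest slopes. Exponents denote
multiplicities. For polygons of the same length, $P\succeq Q$ means that
$P(n)\geq Q(n)$ for all $n$. Disjoint union preserves $\succeq$, because
$(P\sqcup P')(n)=\min_{i+j=n}\bigl(P(i)+P'(j)\bigr)$.

Let $q=p^a$, and let $v$ be the valuation on $\overline{\Q}_p$ with $v(q)=1$.
A curve $C/\F_q$ of genus $g$ has zeta function
$Z(C,T)=P_C(T)/((1-T)(1-qT))$, and $NP(C)$ is the Newton polygon of $P_C$ for
$v$. It ends at $(2g,g)$ and does not change when $q$ is enlarged. The curve is
\emph{ordinary} if $NP(C)=\{0,1\}^g$, or equivalently if the coefficient of
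$T^g$ in $P_C$ is prime to $p$. Ordinary curves of every genus exist over
$\overline{\F}_p$ (see \cite{Miller} or \cite{FvdG}).

\subsection{Newton strata and the Torelli locus}\label{sec:strata}

Let $P$ be the Newton polygon of a curve of genus $g\geq2$. By
\cite[Theorem 4.1]{Oort-strata}, the codimension of its stratum in the moduli
space $\mathcal{A}_g$ of principally polarized abelian varieties is the number
of $(x,y)\in\Z_{\geq0}^2$ with $x\leq g$ and $y<P(x)$. The intersection of the
stratum with the Torelli locus is called \emph{unlikely} if this number exceeds
$3g-3$. We use this only in Corollary~\ref{cor:unlikely}.

\section{$\Z/p\Z$-covers and their $L$-functions}\label{sec:covers}

Let $X$ be a curve of genus $\gamma$ over $\overline{\F}_p$, let
$\tau_1,\dots,\tau_m$ be distinct points with $m\geq1$, and put
$U=X-\{\tau_1,\dots,\tau_m\}$. A $\Z/p\Z$-cover $C\to X$ branched exactly at the
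$\tau_i$ has an equation $y^p-y=f$ with $f\in\cO(U)$. For each $i$ there is a
Laurent polynomial $u_i$ in a parameter at $\tau_i$ such that $f-(u_i^p-u_i)$
has a pole of order $d_i$ prime to $p$. This $d_i$ is the Swan conductor at
$\tau_i$. Riemann--Hurwitz gives the genus of $C$:
\begin{equation}\label{eq:genus}
g_C=\gamma+\frac{(p-1)\ell}{2},\qquad\text{where}\quad
\ell=2\gamma-2+\sum_{i=1}^m(d_i+1).
\end{equation}
Define the Hodge polygon, which ends at $(\ell,\ell/2)$, by
\[
HP=\{0,1\}^{\gamma+m-1}\sqcup\bigsqcup_{i=1}^m
\Big\{\frac1{d_i},\dots,\frac{d_i-1}{d_i}\Big\}.
\]
The goal of this section is to prove the following theorem. The inequality is
due to \cite{KM-padic} and the equality to \cite{BP,KMU}.

\begin{theorem}\label{thm:cover}
We have $NP(C)\succeq NP(X)\sqcup HP^{\,p-1}$. Equality holds if $X$ is ordinary
and every $d_i$ divides $p-1$.
\end{theorem}

Choose $\F_q$ so that $X$, $f$, the $\tau_i$ and the $u_i$ are defined over it,
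and so that the leading coefficient of $f-(u_i^p-u_i)$ is a $d_i$-th power.
Extracting a $d_i$-th root gives a formal parameter $t_i$ at $\tau_i$, defined
over $\F_q$, with
\begin{equation}\label{eq:local}
f=t_i^{-d_i}+u_i^p-u_i .
\end{equation}
Until the end of the proof, functions and divisors are defined over $\F_q$.

Let $\zeta\in\overline{\Q}_p$ be a primitive $p$-th root of unity and put
$\psi(x)=\zeta^{\Tr_{\F_q/\F_p}(x)}$. For a divisor $D=\sum n_PP$ on $U$, put
$f(D)=\sum n_P\Tr_{\F_q(P)/\F_q}f(P)$, and define
\[
L_\zeta(T)=\sum_{D\geq0\text{ on }U}\psi(f(D))\,T^{\deg D}=\sum_{n\geq0}c_nT^n .
\]
It is classical that $L_\zeta$ is a polynomial of degree $\ell$ and that
\begin{equation}\label{eq:factor}
P_C(T)=P_X(T)\prod_{\zeta}L_\zeta(T),
\end{equation}
where the product runs over the $p-1$ choices of $\zeta$ (see \cite{Bombieri}
or \cite[Chapter 9]{Rosen}). So our task is to estimate $v(c_n)$.

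\subsection{Four lemmas}

For $F\in\F_q[y_1,\dots,y_M]$, write $S(F)=\sum_{y\in\F_q^M}\psi(F(y))$. We
allow $M=0$.

\begin{lemma}\label{lem:weights}
Give each $y_i$ a weight $w_i\in(0,1]$, and put $W=\sum w_i$. If $F$ has
weighted degree at most $1$, then $v(S(F))\geq W$. If moreover $R$ has weighted
degree less than $1$, then $v\bigl(S(F+R)-S(F)\bigr)>W$.
\end{lemma}

\begin{proof}
A basis of $\F_q/\F_p$ replaces $y_i$ by $a$ variables over $\F_p$, each of
weight $w_i$. The traces of $F$ and $R$ are polynomials in these variables with
the same degree bounds. Passing to $\F_p$ multiplies both $W$ and $v$ by $a$, so
we may assume $q=p$.

Let $I=\{0,\dots,p-1\}^M$. We claim that if $Q\in\Q[y_1,\dots,y_M]$ is integer
valued on $\Z^M$ and has weighted degree at most $e$, then
\begin{equation}\label{eq:box}
v\Big(\sum_{y\in I}Q(y)\Big)\geq W-\frac{e}{p-1}.
\end{equation}
By Newton's finite difference formula, $Q$ is a $\Z$-linear combination of
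products $\prod\binom{y_i}{n_i}$ with $\sum w_in_i\leq e$. Such a product sums
over $I$ to $\prod\binom{p}{n_i+1}$. We have
$v\binom{p}{n_i+1}\geq w_i\bigl(1-\frac{n_i}{p-1}\bigr)$, since the left side is
$1$ if $n_i<p-1$, and the right side is at most $0$ otherwise. Adding over $i$
proves \eqref{eq:box}.

Lift the coefficients of $F$ and $R$ to $\{0,\dots,p-1\}$. Put $\pi=\zeta-1$,
so that $v(\pi)=\frac1{p-1}$. On $I$ we have the finite expansions
\[
\zeta^{F}=\sum_{k\geq0}\pi^k\binom Fk,\qquad
\zeta^{F+R}-\zeta^F=\sum_{k\geq0,\ l\geq1}\pi^{k+l}\binom Fk\binom Rl .
\]
Here $\binom Fk$ has weighted degree at most $k$, and $\binom Fk\binom Rl$ has
weighted degree less than $k+l$. Now apply \eqref{eq:box} to each term.
\end{proof}

Define Newton's polynomials $\lambda_n\in\Z[x_1,\dots,x_n]$ by
\[
-\frac{dh}{h}=\sum_{n\geq1}\lambda_nt^{n-1}\,dt,\qquad h=1+x_1t+x_2t^2+\cdots .
\]
If $x_j$ has degree $j$, then $\lambda_n$ is homogeneous of degree $n$. If
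$h\equiv\prod_\alpha(1-\alpha t)\bmod t^{n+1}$, then
$\lambda_n=\sum_\alpha\alpha^n$. In particular $\lambda_{pn}=\lambda_n^p$ in
characteristic $p$.

For a rational function $h$ on $X$ that is a unit at every $\tau_i$, write
\[
h=h(\tau_i)\,(1+x_{i1}t_i+x_{i2}t_i^2+\cdots),\qquad
\Phi(h)=\sum_{i=1}^m\lambda_{d_i}(x_{i1},\dots,x_{id_i}).
\]

\begin{lemma}\label{lem:residue}
We have $\psi(f(\dv h))=\psi(\Phi(h))$.
\end{lemma}

\begin{proof}
The residue theorem gives $f(\dv h)=-\sum_i\Res_{\tau_i}(f\,dh/h)$. Substitute
\eqref{eq:local}. The terms $t_i^{-d_i}$ contribute $\Phi(h)$. A polar term
$ct_i^{-n}$ of $u_i$ contributes
$c^p\lambda_{pn}-c\lambda_n=(c\lambda_n)^p-c\lambda_n$, which has trace zero.
The regular part of $u_i$ contributes nothing.
\end{proof}

The next two lemmas are needed only for the equality in
Theorem~\ref{thm:cover}.

\begin{lemma}\label{lem:gauss}
Suppose that $d\mid p-1$ and $0\leq r<d$. Then
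$B_{d,r}=S\bigl(\lambda_d(x_1,\dots,x_r,0,\dots,0)\bigr)$, a sum over $\F_q^r$,
has valuation $\frac1d+\frac2d+\dots+\frac rd$.
\end{lemma}

\begin{proof}
Effective divisors on $\mathbb{A}^1$ correspond to monic polynomials
$z^r+x_1z^{r-1}+\dots+x_r$. Hence $B_{d,r}$ is the coefficient of $T^r$ in the
$L$-function of $z^d$ on $\mathbb{A}^1_{\F_q}$. By the Hasse--Davenport relation
this $L$-function is
\[
\prod_{j=1}^{d-1}\bigl(1-(-G_j)^aT\bigr),\qquad
G_j=\sum_{z\in\F_p^\times}\omega(z)^{-j(p-1)/d}\zeta^z,
\]
where $\omega$ is the Teichm\"uller character. Stickelberger's theorem for
$\F_p$ says that $v(G_j^a)=j/d$. (For both facts see \cite[Chapter 1]{Lang}.)
These valuations are distinct, so the term with $j=1,\dots,r$ is the unique term
of least valuation in the coefficient of $T^r$.
\end{proof}

\begin{lemma}\label{lem:theta}
Let $\nu$ be the number of divisor classes of degree $\gamma-1$ on $X$ that
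contain no effective divisor. If $X$ is ordinary, then $p\nmid\nu$.
\end{lemma}

\begin{proof}
Let $e_n$ be the number of effective divisors of degree $n$ on $X$. A nonempty
linear system has $1+q+\cdots\equiv1\bmod p$ members, so $e_n$ is congruent to
the number of effective classes of degree $n$. There are equally many classes in
each degree, and all those of degree $\gamma$ are effective. Hence
$\nu\equiv e_\gamma-e_{\gamma-1}\bmod p$. This is the coefficient of $T^\gamma$
in $(1-T)Z(X,T)$, and $(1-T)Z(X,T)\equiv P_X(T)\bmod p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cover}}

\paragraph{The lower bound.}
By \eqref{eq:factor} it suffices to show that $v(c_n)\geq HP(n)$ for
$0\leq n\leq\ell$. Put $N=n-(\gamma+m-1)$. If $N<0$, then $HP(n)=0$ and there is
nothing to prove, so assume $N\geq0$. Let $w_1\leq w_2\leq\cdots$ be the numbers
$j/d_i$, for $1\leq i\leq m$ and $1\leq j\leq d_i$, followed by infinitely many
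ones. Then
\[
HP(n)=w_1+\dots+w_N .
\]

In each divisor class of degree $n$, choose a divisor $D$ supported on $U$. Let
$\cL(D)$ be its Riemann--Roch space. For $b\in(\F_q^\times)^m$ with $b_1=1$, put
\[
A(D,b)=\{h\in\cL(D): h(\tau_i)=b_i\text{ for all }i\}.
\]
The effective divisors of degree $n$ on $U$ are the divisors $D+\dv h$ with
$h\in A(D,b)$, and each arises exactly once. Lemma~\ref{lem:residue} therefore
gives
\begin{equation}\label{eq:coeff}
c_n=\sum_{D,b}\psi(f(D))\,S(D,b),\qquad
S(D,b)=\sum_{h\in A(D,b)}\psi(\Phi(h)).
\end{equation}

Suppose that $A=A(D,b)$ is nonempty. By Riemann--Roch it is an affine space of
dimension at least $n+1-\gamma-m=N$. Since the values $h(\tau_i)$ are fixed, the
$x_{ij}$ are affine-linear functions on $A$. Give $x_{ij}$ weight $j/d_i$, so
that every monomial of $\Phi$ has weight one. List the $x_{ij}$ with
$j\leq d_i$ in order of increasing weight, and append any system of affine
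coordinates on $A$, each with weight one. The $k$-th entry of this list has
weight $w_k$.

Delete each entry that is a linear combination of the constant function and
earlier entries. What remains is a system of affine coordinates on $A$. Every
$x_{ij}$ is an affine-linear function of coordinates whose weights do not exceed
its own. So $\Phi$ has weighted degree at most one in these coordinates. Let $W$
be their total weight. As there are at least $N$ of them,
Lemma~\ref{lem:weights} gives
\begin{equation}\label{eq:bound}
v(S(D,b))\geq W\geq w_1+\dots+w_N=HP(n).
\end{equation}
Together with \eqref{eq:coeff}, this proves the lower bound.

\paragraph{Equality.}
Now let $X$ be ordinary and let every $d_i$ divide $p-1$. By convexity it
suffices to show that $v(c_n)=HP(n)$ at each vertex of $HP$. This is clear for
$n=0$. It holds for $n=\ell$ because the leading coefficients of the $L_\zeta$
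have valuations at least $\ell/2$, which add up to $g_C-\gamma=(p-1)\ell/2$.
At any other vertex there is an $s\in[0,1)$ with
\[
N=\sum_{i=1}^m r_i,\qquad r_i=\lfloor sd_i\rfloor .
\]
The first $N$ entries of our list are then the $x_{ij}$ with $j\leq r_i$. They
have weight at most $s$, and all later entries have weight greater than $s$.
Thus $W>HP(n)$ unless the coordinates are exactly these $N$ entries. Put
$E=\sum(r_i+1)\tau_i$, so that $\deg E=N+m$ and $\deg(D-E)=\gamma-1$. There are
two cases.

\begin{enumerate}
\item[I.] Suppose $\cL(D-E)\neq0$. Translation by a nonzero element of
$\cL(D-E)$ preserves $A(D,b)$ and the first $N$ entries. So either $A(D,b)$ is
empty or these entries are not a coordinate system. In both cases
$v(S(D,b))>HP(n)$.

\item[II.] Suppose $\cL(D-E)=0$. The map
$\cL(D)\to\prod_i\F_q[t_i]/(t_i^{r_i+1})$ is injective. It is then bijective,
since $\dim\cL(D)\geq N+m$. So for every $b$, the first $N$ entries are
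coordinates on $A(D,b)$. Each $x_{ij}$ with $j>r_i$ is an affine-linear function
of coordinates of strictly smaller weight. Hence, in these coordinates,
\[
\Phi=\sum_{i=1}^m\lambda_{d_i}(x_{i1},\dots,x_{ir_i},0,\dots,0)+R,
\]
where $R$ has weighted degree less than one. By Lemma~\ref{lem:weights},
$S(D,b)-\prod_iB_{d_i,r_i}$ has valuation greater than $HP(n)$.
\end{enumerate}

Case II occurs for exactly $\nu$ classes $D$, and there are $(q-1)^{m-1}$
choices of $b$. Also $v(\psi(f(D))-1)>0$. So \eqref{eq:coeff} and
\eqref{eq:bound} give
\[
v\Big(c_n-\nu\,(q-1)^{m-1}\prod_{i=1}^mB_{d_i,r_i}\Big)>HP(n).
\]
By Lemmas~\ref{lem:gauss} and~\ref{lem:theta}, the subtracted term has valuation
$\sum_i\sum_{j\leq r_i}j/d_i=HP(n)$. Therefore $v(c_n)=HP(n)$. \qed

\subsection{Prescribing the conductors}

\begin{corollary}\label{cor:exist}
Let $\gamma\geq0$ and $m\geq1$, and let $d_1,\dots,d_m\geq1$ be prime to $p$.
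There is a curve $C$ of genus
$p\gamma+(p-1)\bigl(-1+\sum_i\frac{d_i+1}{2}\bigr)$ with
\[
NP(C)\succeq\{0,1\}^{p\gamma+(m-1)(p-1)}\sqcup\bigsqcup_{i=1}^m
\Big\{\frac1{d_i},\dots,\frac{d_i-1}{d_i}\Big\}^{p-1},
\]
and with equality if every $d_i$ divides $p-1$.
\end{corollary}

\begin{proof}
Take an ordinary curve $X/\overline{\F}_p$ of genus $\gamma$ and distinct points
$\tau_1,\dots,\tau_m$ with parameters $t_i$. Let
$\cO_i=\overline{\F}_p[[t_i]]$, with fraction field $K_i$. Then $H^1(X,\cO_X)$
is the cokernel of $\cO(U)\to\bigoplus_iK_i/\cO_i$. The map $u\mapsto u^p-u$ is
surjective on this cokernel, because $\varphi-1$ is surjective for any
$p$-linear endomorphism $\varphi$ of a finite-dimensional
$\overline{\F}_p$-vector space (see \cite[\S14]{Mumford}). Hence there are
$f\in\cO(U)$ and $u_i\in K_i$ with $f-(u_i^p-u_i)\in t_i^{-d_i}+\cO_i$. The
cover $y^p-y=f$ has conductor $d_i$ at $\tau_i$, and it is connected because it
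is ramified. Apply \eqref{eq:genus} and Theorem~\ref{thm:cover}.
\end{proof}

\section{Increasing the number of branch points}

It remains to choose $\gamma$ and the conductors. Here and in
\S\ref{sec:parabola} we follow \cite{KM-unlikely}, with minor changes.

\begin{theorem}[{\cite[Theorem 4.1]{KM-unlikely}}]\label{thm:main}
Let $d\geq2$ be prime to $p$. Put $\delta=1$ for $d$ odd and $\delta=2$ for $d$
even. Suppose that the integers $g\geq1$ and $k\geq0$ satisfy
\begin{equation}\label{eq:range}
\frac{2g}{d+1}-\frac{2p(p-1)}{d+1}\geq k\delta(p-1).
\end{equation}
Then some curve $C_{g,k}$ of genus $g$ satisfies
\[
NP(C_{g,k})\succeq\{0,1\}^{g-\frac{k\delta(p-1)(d-1)}{2}}\sqcup
\Big\{\frac1d,\dots,\frac{d-1}{d}\Big\}^{k\delta(p-1)},
\]
with equality if $p\equiv1\bmod d$.
\end{theorem}

\begin{proof}
Let $\gamma\in\{0,\dots,p-2\}$ be congruent to $g$ modulo $p-1$, and put
\[
j=1+\frac{g-p\gamma}{p-1}-\frac{k\delta(d+1)}{2}.
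\]
This is an integer, and $j\geq1$ by \eqref{eq:range}. Apply
Corollary~\ref{cor:exist} with $j$ conductors equal to $1$ and $k\delta$
conductors equal to $d$. The resulting curve has genus
$p\gamma+(p-1)\bigl(j-1+\frac{k\delta(d+1)}2\bigr)=g$. In the bounding polygon,
each of $\frac1d,\dots,\frac{d-1}d$ has multiplicity $k\delta(p-1)$, while $0$
and $1$ have multiplicity
\[
p\gamma+(j+k\delta-1)(p-1)=g-\frac{k\delta(p-1)(d-1)}{2}.\qedhere
\]
\end{proof}

\noindent Since $p$ is odd, taking $d=2$ proves Theorem~\ref{thm:two}.

\begin{corollary}
Fix $d\geq2$ dividing $p-1$. Then Conjecture~\ref{conj} holds for the Newton
polygons of any two of the curves $C_{g,k}$ and $C_{g',k'}$.
\end{corollary}

\begin{proof}
The pair $(g+g',k+k')$ satisfies \eqref{eq:range}, and the multiplicities in
Theorem~\ref{thm:main} are additive in $(g,k)$.
\end{proof}

\begin{corollary}\label{cor:unlikely}
In Theorem~\ref{thm:two}, put $\mu=k(p-1)/2$. If $\mu(\mu+1)>3g-3$, then the
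corresponding Newton stratum has an unlikely intersection with the Torelli
locus.
\end{corollary}

\begin{proof}
By \S\ref{sec:strata}, the stratum has codimension
$\sum_{i=1}^{2\mu}\lceil i/2\rceil=\mu(\mu+1)$.
\end{proof}

\section{Increasing the Swan conductor}\label{sec:parabola}

\begin{theorem}[{cf.\ \cite[Theorem 5.1]{KM-unlikely}}]\label{thm:parabola}
There are a constant $c$, depending only on $p$, and a curve $C_g$ of each genus
$g\geq1$, such that $NP(C_g)$ lies above $y=\frac{x^2}{4g}-c$ on $[0,2g]$. In
particular, after scaling by $\frac1g$ it lies above
$y=\frac{x^2}{4}-\frac cg$ on $[0,2]$.
\end{theorem}

\begin{proof}
By enlarging $c$ we may assume that $g$ is large. Let
$\gamma\in\{0,\dots,p-2\}$ be congruent to $g$ modulo $p-1$, and put
$e=1+2(g-p\gamma)/(p-1)$. If $p\nmid e$, use the single conductor $d=e$. If
$p\mid e$, use the two conductors $d=e-2$ and $1$. In both cases
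$\sum(d_i+1)=e+1$, so Corollary~\ref{cor:exist} gives a curve $C_g$ of genus $g$
with
\[
NP(C_g)\succeq\{0,1\}^u\sqcup\Big\{\frac1d,\dots,\frac{d-1}d\Big\}^{p-1},
\qquad u\leq p^2 .
\]
Since $2g=2u+(p-1)(d-1)$, the $i$-th smallest slope on the right is
$\frac{i}{2g}+O(\frac1g)$, with a constant depending only on $p$. Summing the
slopes shows that the height of this polygon at $x$ is $\frac{x^2}{4g}+O(1)$.
\end{proof}

\end{document}
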